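\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheoremstyle{colon}{\medskipamount}{\medskipamount}{}{}{\bfseries}{:}{ }{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pf}{\noindent{\bf Proof:} }{\ $\blacksquare$\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\1}{\sqrt{-1}\,}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Knot}{\operatorname{Knot}}
\newcommand{\Diff}{\operatorname{Diff}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

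\begin{document}
\begin{center}
{\LARGE\bf K\"ahler structures on the knot space\\[2mm]
of a manifold with a closed $G_2$-structure}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The space of knots in a 7-manifold with a closed $G_2$-structure carries
Movshev's symplectic form $\omega$. We prove that $\omega$ is the K\"ahler
form of a complex structure which has a global holomorphic chart. The
$L^2$-metric is a limit of such K\"ahler metrics. When $\omega$ is exact,
the knot space is symplectomorphic to an open subset of a flat K\"ahler
Fr\'echet space. The same holds for every closed vector cross product.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $M$ be a 7-manifold with a $G_2$-structure $\rho\in\Lambda^3M$, and
$\Knot(M)$ the space of oriented unparametrized loops in $M$. Integrating
$\rho$ along a knot gives a 2-form $\omega$ on $\Knot(M)$, which is
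symplectic when $d\rho=0$ (M.~Movshev, \cite{Mov}). This form is compatible
with the $L^2$-metric, and the corresponding almost complex structure $I$ is
the vector product with the unit tangent of the knot.

The model for this construction is the knot space of a threefold, with the
form of J.~Marsden and A.~Weinstein (\cite{MW}). There $I$ is formally
integrable (J.-L.~Brylinski, \cite{Br}), but it has no holomorphic charts
(L.~Lempert, \cite{Lem}). C.~LeBrun extended formal integrability to
submanifolds of codimension two (\cite{LeB}), and J.-H.~Lee and N.~C.~Leung
obtained an almost K\"ahler structure from any closed vector cross product
(\cite{LL}). The main theorem of M.~Verbitsky's paper \cite{V} states that
$(\Knot(M),I,\omega)$ is formally K\"ahler when $M$ has holonomy in $G_2$.
D.~Fiorenza and H.~V.~L\^e state the same for all parallel vector cross
products (\cite{FL}). These two statements need a correction: the Nijenhuis
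tensor of $I$ is non-zero already for a flat $G_2$-manifold
(Remark \ref{nij}). So we keep $\omega$ and look for another complex
structure.

We prove that {\em $\omega$ is a K\"ahler form on $\Knot(M)$ if and only if
$d\rho=0$} (Theorem \ref{main}, Corollary \ref{g2}). Nothing is assumed about
the holonomy or the topology of $M$. The complex structure is strongly
integrable: it makes the whole knot space biholomorphic to an open subset of a
complex Fr\'echet space. The K\"ahler metric can be chosen arbitrarily close
to the $L^2$-metric on any compact set of tangent vectors, and it can be
chosen flat when $\omega$ is exact. The proof applies to knots of any
dimension. Our complex structures depend on choices, and they are defined by a
non-local construction.

We first embed the knot space symplectically, with infinite codimension, in a
K\"ahler manifold $Z$ (Section \ref{S3}). Then we construct symplectomorphisms
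$\Phi_n$ of $Z$ which turn slowly oscillating normal vectors into rapidly
oscillating tangent vectors. The compositions $\Phi_n\circ\dots\circ\Phi_1$
converge to a symplectomorphism from an open subset of $Z$ onto the knot space
(Section \ref{S4}).

The result is a symplectic analogue of the open embedding theorems of
D.~Henderson (\cite{He}) and of J.~Eells and K.~D.~Elworthy (\cite{EE}).
Writing a primitive as $\sum p\,dq$ in order to embed a symplectic manifold is
a classical device (see \cite{GT}), and the convergence proof follows
J.~Moser's rapidly convergent iteration (\cite{Mos}). For general weak
symplectic forms, even the local Darboux theorem is false (\cite{Ma}).

\section{Fr\'echet manifolds and knot spaces}

\subsection{Tame maps and standard K\"ahler domains}

Let $E$ be the Fr\'echet space of complex sequences for which all the norms
$\|z\|_r^2=\sum_{j\ge1}j^{2r}|z_j|^2$ are finite, and $E_\R$ the subspace of
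real sequences. We write $|z|=\|z\|_0$, denote the real $\ell^2$-product by
$\la\cdot,\cdot\ra$, and put $\kappa_0=\sum d\Re z_j\wedge d\Im z_j$.

A map between open subsets of Fr\'echet spaces is smooth if and only if it
takes smooth curves to smooth curves (\cite{KM}). We use R.~Hamilton's smooth
tame maps (\cite[II.2]{Ha}), which are closed under composition. If $F$ is
such a map and $A$ is a smooth tame family of linear maps, then each point has
a neighbourhood on which, for some $d$ and all $r\ge0$,
\begin{equation}\label{tame}
\begin{aligned}
\|F(z)\|_r&\le C_r(1+\|z\|_{r+d}),\\
\|A(z)v\|_r&\le C_r(\|v\|_{r+d}+\|z\|_{r+d}\|v\|_d).
\end{aligned}
\end{equation}
Moreover, finitely many derivatives of a smooth map are always bounded near a
given point, as multilinear maps from some norm $\|\cdot\|_d$ to $|\cdot|$.

\begin{definition}
Give $\C^\N$ the product topology. A form on an open set
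$\tilde Z\subset\C^\N$ is {\bf cylindrical} if it is locally the pullback of a
smooth form in finitely many coordinates. A {\bf standard K\"ahler domain} is
a set $Z=\tilde Z\cap E$ with a positive form $\kappa=\kappa_0+\eta$, where
$\eta$ is a closed real cylindrical $(1,1)$-form on $\tilde Z$. Its K\"ahler
metric is denoted by $g_\kappa$.
\end{definition}

Metrics are weak Riemannian metrics, and we write $g(v)$ for $g(v,v)$.

\subsection{Knot spaces}

Let $S$ be a closed connected oriented manifold of dimension $k\ge1$, and $M$
a manifold of larger dimension. An immersion $S\to M$ is {\bf free} if no
non-trivial diffeomorphism of $S$ preserves it. This holds if it is injective
outside a finite set. Let $\Knot(S,M)$ be the space of free immersions modulo
$\Diff_+(S)$, and $\Knot(M)=\Knot(S^1,M)$.

This is a Hausdorff second countable manifold (\cite{CMM}). Its charts are
$u\mapsto\exp\circ\,u$, where $u$ is a small section of the normal bundle $V$
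of a knot, and the transition maps are smooth tame (\cite[II.2.3]{Ha}). We
identify $\Gamma(V)$ with $E_\R$ using an $L^2$-orthonormal eigenbasis of a
Laplacian. By Weyl's law, $\|\cdot\|_r$ is equivalent to the Sobolev norm
$H^{kr}$.

Small closed balls in a chart are closed in $\Knot(S,M)$. Indeed, suppose that
the $u_n$ lie in such a ball and that $\exp\circ\,u_n\circ\psi_n$ converges to
an immersion, with $\psi_n\in\Diff_+(S)$. The $\psi_n$ are uniformly
bi-Lipschitz, so a subsequence of $u_n\circ\psi_n$ converges uniformly. Since
$\exp$ is a local diffeomorphism, it converges smoothly, and then so do
$\psi_n^{\pm1}$ and $u_n$. Hence $\Knot(S,M)$ is regular, and therefore
metrizable.

A $(k+2)$-form $\rho$ on $M$ defines the 2-form
$\omega(v,w)=\int_S\rho(v,w,\cdot)$ on $\Knot(S,M)$. This operation commutes
with $d$ up to sign. In a chart,
\[
\omega_u(v,w)=\la\Omega_uv,w\ra=\int_S(\Omega_uv,w)\,d\mu ,
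\]
where $\Omega_u$ is a skew-symmetric endomorphism of the bundle $V$, whose
value at a point is a smooth function of the 1-jet of $u$ there.

\begin{definition}
A knot is {\bf non-degenerate} if the corresponding endomorphism $\Omega_u$ is
invertible at every point of $S$. We denote by $X\subset\Knot(S,M)$ the open
set of non-degenerate knots.
\end{definition}

On $X$, both $\Omega$ and $\Omega^{-1}$ are smooth tame families. If $\rho$ is
the form of a vector cross product, for instance a volume form, a $G_2$-form
or a Cayley form, then $\omega$ is compatible with the $L^2$-metric and
$X=\Knot(S,M)$ (\cite{LL}).

\begin{definition}
A 1-form on an open subset of $X$ is {\bf admissible} if it is $\omega$-dual
to a smooth tame vector field. A smooth tame map $F$ from such a subset to
$\R$ or $E$ is {\bf admissible} if there is a smooth tame family of linear
maps $DF^*$ with $\omega(DF^*w,v)=\la w,DF\,v\ra$.
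\end{definition}

In a chart, these conditions say that the 1-form equals $\la\ell(x),\cdot\ra$
with $\ell$ smooth tame, and that the transpose of $DF$ is a smooth tame
family. Charts are admissible. So are sums of admissible maps, their products
with admissible functions, and smooth functions of finitely many admissible
functions. The bump functions $\beta(\|u-u_0\|_r^2)$ are admissible too. As
$X$ is Lindel\"of, the usual construction (\cite[16.10]{KM}) gives admissible
locally finite partitions of unity subordinate to any open cover.

\subsection{The vector product on a $G_2$-manifold}

The next remark explains why we do not use $I$. The proofs do not depend on
it.

\begin{remark}\label{nij}
Let $M=S^1\times\C^3$ and
$\rho=dt\wedge\kappa_0+\Re(dz_1\wedge dz_2\wedge dz_3)$. Use the chart formed
by the graphs of maps $u:S^1\to\C^3$, and put
$p(v,w)=\overline{v\times w}$, where $\times$ is the complex bilinear vector
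product on $\C^3$. Multiplying $v$ by the unit tangent of the graph and
reducing modulo this tangent, we get
\[ I_uv=\1v+p(u',v)+O(|u'|^2). \]
For constant vector fields $v,w$, the brackets at $u=0$ are
$[v,Iw]=p(v',w)$, $[Iv,w]=p(v,w')$ and $[Iv,Iw]=-\1p(v,w)'$. Therefore
\[ [Iv,Iw]-I[Iv,w]-I[v,Iw]-[v,w]=-2\1\,p(v,w)' . \]
This is non-zero for $v=(\cos t,0,0)$ and $w=(0,1,0)$.
\end{remark}

\section{A symplectic embedding of the knot space}\label{S3}

In Sections \ref{S3} and \ref{S4} we assume that $d\rho=0$.

\subsection{K\"ahler forms near a polyhedron}

\begin{lemma}\label{poly}
Let $\Sigma$ be a countable locally finite simplicial complex, embedded in
$\R^\N$ by barycentric coordinates, and let
$\mathfrak c\in H^2(\Sigma,\R)$. Then there is a standard K\"ahler domain
$(Z,\kappa_0+\eta)$ containing $\Sigma$ such that $\eta$ represents
$\mathfrak c$ on every finite subcomplex.
\end{lemma}

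\begin{pf}
A compact subset of $\R^d$ is polynomially convex in $\C^d$, so it has a basis
of Stein neighbourhoods. On a Stein manifold, every real class of degree 2
contains a closed real $(1,1)$-form, and every exact real $(1,1)$-form is
$\ddb$-exact. Both facts follow from Cartan's Theorem B.

Exhaust $\Sigma$ by finite subcomplexes $\Sigma_j\subset\R^{d_j}$, each
contained in the interior of the next. Suppose that $\eta_j$ is defined near
$\Sigma_j\subset\C^{d_j}$, represents $\mathfrak c$, and satisfies
$\kappa_0+\eta_j>0$. Pull it back to $\C^d$, where $d=d_{j+1}$. Choose a
closed real $(1,1)$-form $\eta'$ representing $\mathfrak c$ near
$\Sigma_{j+1}$. Near $\Sigma_j$ we have $\eta'-\eta_j=\ddb u$. After cutting
off $u$ and subtracting, we may assume that $\eta'=\eta_j$ near $\Sigma_j$.
Put
\[ \eta_{j+1}=\eta'+\ddb\bigl(\beta\,|\Im z|^2\bigr). \]
At points of $\R^d$ the added term is $\beta\kappa_0$. Take $\beta\ge0$
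vanishing near $\Sigma_j$ and large on the compact part of $\Sigma_{j+1}$
where $\kappa_0+\eta'$ is not positive. Then $\kappa_0+\eta_{j+1}>0$ near
$\Sigma_{j+1}$.

The germs of the $\eta_j$ form a section over $\Sigma$ of the sheaf of closed
real cylindrical $(1,1)$-forms on $\C^\N$. A section of a sheaf over a subset
of a metrizable space extends to a neighbourhood (\cite[II.3.3.1]{Go}), and
positivity is an open condition.
\end{pf}

\subsection{The embedding}

Split $\N$ into the sets $\{2^i(2j-1)\}_{j\ge1}$, $i\ge0$, and accordingly
write $z\in E$ as $(z^0,z^1,\dots)$ with $z^i\in E$. The inclusion of a block
and the projection to it are tame, and they are transposes of each other. Let
$\mathcal R\subset E$ be the real subspace on which $z^0,z^1$ are real and
$z^{2i}=\sqrt2\,\overline{z^{2i+1}}$ for all $i\ge1$.

\begin{proposition}\label{emb}
There are a standard K\"ahler domain $(Z,\kappa)$ and an admissible map
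$f:X\to Z\cap\mathcal R$ with $f^*\kappa=\omega$. The image $Y=f(X)$ is
covered by countably many open sets $W_i\subset Z$, with smooth tame maps
$R_i$ from $W_i$ to chart domains $X_i\subset X$, such that $R_i(f(x))=x$
whenever $f(x)\in W_i$. If $\omega$ is exact, one can take
$(Z,\kappa)=(E,\kappa_0)$.
\end{proposition}

\begin{pf}
The de Rham, singular and \v Cech cohomology of $X$ agree
(\cite[34.7]{KM}), and every open cover of a regular Lindel\"of space has a
countable star-finite open refinement (\cite[5.3]{En}). Hence
$[\omega]=\sigma^*\mathfrak c$, where $\sigma:X\to\Sigma$ is the map to a
locally finite nerve given by an admissible partition of unity. Take $\eta$
from Lemma \ref{poly}. The form $\omega'=\omega-\sigma^*\eta$ has zero
periods, so $\omega'=d\alpha$. If $\omega$ is exact, take $\sigma=0$ and
$\eta=0$ instead.

We claim that $\omega'$ has an admissible primitive. In a chart,
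$\omega'=\la\Omega'\cdot,\cdot\ra$ with $\Omega'$ smooth tame. On the members
of a cover by convex charts, Poincar\'e's formula gives admissible primitives
$\lambda_i=\la\int_0^1t\,\Omega'_{tx}x\,dt,\cdot\ra$. Write
$\alpha-\lambda_i=dh_i$. The differences $h_i-h_j$ are admissible. For an
admissible partition of unity $\theta_j$, the primitive
\[
\lambda=\alpha-d\sum_j\theta_jh_j=\lambda_i+d\sum_j\theta_j(h_i-h_j)
\]
is therefore admissible.

Now take a countable locally finite cover by charts
$\varphi_i:X_i\to E_\R$, $i\ge1$. Take an admissible partition of unity
$\theta_i$ subordinate to it, and admissible functions $\psi_i\ge0$ supported
in $X_i$ and equal to 1 near the support of $\theta_i$. On $X_i$ write
$\lambda=\la\ell_i,d\varphi_i\ra$. The equation $d\lambda=\omega'$ says that
the transpose of $D\ell_i$ is $D\ell_i-\Omega'$, so $\ell_i$ is admissible.
Put $p_i=\theta_i\ell_i$ and $q_i=\psi_i\varphi_i$, so that
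$\lambda=\sum\la p_i,dq_i\ra$. With $\zeta_i=p_i+\1q_i$, define
\[
f=\bigl(\sigma,\ (\psi_i)_{i\ge1},\ \sqrt2\,\zeta_1,\ \bar\zeta_1,\
\sqrt2\,\zeta_2,\ \bar\zeta_2,\ \dots\bigr).
\]
Locally only finitely many blocks are non-zero, so $f$ is admissible. Regard
$\eta$ as a form in the variable $z^0$. This defines $(Z,\kappa)$, and
$f^*\kappa=\sigma^*\eta+(2-1)\,d\lambda=\omega$. Finally, put
\[
R_i(z)=\varphi_i^{-1}\Bigl(\frac{\Im z^{2i}}{\sqrt2\,\Re z^1_i}\Bigr)
\]
on the open set $W_i$ where $\Re z^1_i>0$ and the fraction lies in
$\varphi_i(X_i)$.
\end{pf}

Thus $f$ is a diffeomorphism onto $Y$, and the maps $\pi_i=f\circ R_i$ are
local retractions onto $Y$. Put $W=\bigcup W_i$, and choose smooth functions
$\chi_i$ on $W$, with locally finite supports contained in $W_i$, such that
$\sum\chi_i^2=1$.

Since $f$ is admissible, there is a smooth tame family $Df^\dagger$ with
$\omega(Df^\dagger w,v)=\kappa(w,Df\,v)$. We have $Df^\dagger Df=1$. Hence
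\[ P_y=1-Df\,Df^\dagger,\qquad y\in Y, \]
is a $\kappa$-self-adjoint projection with kernel $T_yY$. The smooth map
\begin{equation}\label{b}
b(z)=\sum_i\chi_i(z)^2\,P_{\pi_i(z)}\bigl(z-\pi_i(z)\bigr),\qquad z\in W,
\end{equation}
satisfies $b(y)=0$ and $Db(y)=P_y$ for $y\in Y$.

\subsection{Prescribing the induced metric}

We say that a metric $h$ {\bf dominates} a 2-form $\omega$ if
$2|\omega(v,w)|\le h(v)+h(w)$ for all $v,w$. It dominates {\bf strictly} if
equality holds only for $v=w=0$. A Hermitian metric dominates its Hermitian
form.

\begin{proposition}\label{metric}
Let $h$ be a smooth metric on $X$ dominating $\omega$, let $K\subset TX$ be
compact, and let $\eps>0$. In Proposition \ref{emb} one can choose
$(Z,\kappa)$ so that $|f^*g_\kappa-h|<\eps$ on $K$.
\end{proposition}

\begin{pf}
Start with the $f$ and $\kappa$ constructed above. For $\delta>0$ and $y\in Y$
put
\[ \hat h_y(w)=h(Df^\dagger w)+g_\kappa(Pw)+\delta g_\kappa(w). \]
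Since $\kappa(v,w)=\omega(Df^\dagger v,Df^\dagger w)+\kappa(Pv,Pw)$, the first
two terms already dominate $\kappa_y$. Extend $\hat h$ to $W$ by
$\hat h_z=\sum\chi_i(z)^2\hat h_{\pi_i(z)}$. Because of the last term,
$\hat h$ strictly dominates $\kappa$ on a neighbourhood $W'$ of $Y$. Fix
$\delta$ so small that $|f^*\hat h-h|<\eps/2$ on $K$.

Let $\Pi$ be the projection onto the space $E'$ spanned by the first $j$
coordinates of the blocks $z^0,\dots,z^{2j+1}$. Then
$\mathcal R'=\Pi\mathcal R$ is a real form of $E'$. As $j\to\infty$, $\Pi$
tends to the identity uniformly on compact sets. Let $K_0\subset X$ be the
projection of $K$. For large $j$, the set $\Pi f(K_0)$ lies in an open set
$O\subset E'\cap W'$ such that $\Pi^{-1}(O)\subset Z$ and $\eta$ on
$\Pi^{-1}(O)$ is pulled back from $O$. Choose $\beta\in C_c^\infty(O)$ with
$0\le\beta\le1$ and $\beta=1$ on $\Pi f(K_0)$. For $z=x+\1y\in E'$, with
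$x,y\in\mathcal R'$, put
\[
u(z)=\beta(z)\,(\hat h-g_\kappa)_z(y),\qquad
\kappa'=\kappa+\ddb(u\circ\Pi).
\]
Along $\mathcal R'$, the form $\ddb u$ restricts to zero on $\mathcal R'$, and
its symmetric form restricts to $\beta(\hat h-g_\kappa)$. In particular
$f^*\kappa'=\omega$.

At a point of $O\cap\mathcal R'$ and for $v,w\in\mathcal R'$, we have
\[
g_{\kappa'}(v+\1w)=g_{\kappa'}(v)+g_{\kappa'}(w)-2\kappa(v,w).
\]
Both $g_\kappa$ and $\hat h$ strictly dominate $\kappa$ on $\mathcal R'$, hence
so does $g_{\kappa'}=(1-\beta)g_\kappa+\beta\hat h$. It follows that $\kappa'$
is positive along $Y$, and we shrink $\tilde Z$ to the set where it is
positive. For $v\in K$ based at $x$,
\[
g_{\kappa'}(Df\,v)=\hat h_{\Pi f(x)}(\Pi\,Df\,v)+|(1-\Pi)Df\,v|^2 .
\]
As $j\to\infty$, this tends to $f^*\hat h(v)$ uniformly on $K$.
\end{pf}

\section{From an embedding to an open embedding}\label{S4}

Fix any $f$ and $(Z,\kappa)$ as in Proposition \ref{emb}, with the associated
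$\pi_i$, $\chi_i$, $P$ and $b$.

\subsection{Frequencies}

Put $N=N_n=2^{(3/2)^n}$, so that $N_{n+1}=N_n^{3/2}$ and
$\prod_{j<n}N_j\le N_n^2$. Let $\Pi_n$ and $\Lambda_n$ be the projections onto
the coordinates with $j\le N_n$ and $j\le N_n^{1.1}$ respectively, and put
$E_n=\Pi_nE$.

\begin{definition}
A sequence $v_n\in E$ has {\bf frequency $\alpha$} if, for some $d$, one has
$\|v_n\|_r\le C_rN_n^{\alpha r+d}$ for all $r\ge0$. A sequence of numbers is
{\bf negligible} if it is $O(N_n^{-A})$ for every $A$. A sequence of vectors
is negligible if each of its norms is, and a sequence of operators is
negligible if its $\ell^2$ operator norm is. We write $\equiv$ for equality up
to a negligible term, and $\eps_n$ for any negligible sequence of numbers.
\end{definition}

The following facts are used repeatedly.
\begin{itemize}
\item If $v_n$ has frequency $\alpha<\alpha'$, its part in the coordinates
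$j>N_n^{\alpha'}$ is negligible.
\item If $v_n$ has some frequency and $|v_n|$ is negligible, then $v_n$ is
negligible, because $\|v\|_r^2\le|v|\,\|v\|_{2r}$.
\item Let $z_n$ have frequency 1 and stay in a neighbourhood where
\eqref{tame} holds. Then $F(z_n)$ has frequency 1, and $A(z_n)$ preserves both
negligibility and any frequency $\alpha\ge1$.
\end{itemize}
When the sequences depend on parameters and the hypotheses hold uniformly, so
do the conclusions. The same applies to the two lemmas below.

\subsection{Oscillating tangent vectors}

Choose pairwise distinct numbers $\alpha_i\in(1.2,\,1.4)$. For the chart
$X_i\subset\Gamma(V)$, choose local coordinates $t$ on $S$ whose range
contains $[-2\pi,2\pi]^k$, and a local section $e$ of $V$ with
$(e,e)\,d\mu=dt$. Choose $\beta\in C_c^\infty((-2\pi,2\pi)^k)$ such that the
$2\pi$-periodization of $\beta^2$ is the constant $2(2\pi)^{-k}$. The sections
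\[ \beta(t)\cos(\mathbf m\cdot t)\,e,\qquad \mathbf m\in\N^k, \]
are then orthonormal.

Let $(e_l)$ be the standard real basis of $\Lambda_nE$. It has at most
$2N^{1.1}$ elements. For $n$ above a bound independent of $i$, we can assign
to the indices $l$ distinct sections $u_{i,l}$ of the above form, with all
entries of $\mathbf m$ in $[N^{\alpha_i/k},2N^{\alpha_i/k}]$. Differentiation
and integration by parts give
\begin{equation}\label{osc}
\|u_{i,l}\|_r\le C_{i,r}N^{\alpha_ir}\qquad\text{for all } r\in\mathbb Z .
\end{equation}
For $z\in W$ define, computing the $i$-th term in the $i$-th chart,
\[
\xi^+_l(z)=\sum_i\chi_i(z)\,Df(R_iz)\,u_{i,l},\qquad
\xi^-_l(z)=\sum_i\chi_i(z)\,Df(R_iz)\,\Omega_{R_iz}^{-1}u_{i,l}.
\]
At points of $Y$ these vectors are tangent to $Y$.

We always take a neighbourhood $U$ of a point $y_*\in Y$ so small that the
following holds. It meets the supports of finitely many $\chi_i$ and lies in
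the corresponding $W_i$. The estimates \eqref{tame} hold on it for the maps in
use. On it, $\eta$ depends on finitely many coordinates and $g_\kappa$ is
uniformly equivalent to $|\cdot|^2$. For large $n$, the projections $\Pi_n$
and $\Lambda_n$ are then $\kappa$-self-adjoint on $U$.

\begin{lemma}\label{frames}
Let $y_n\in U\cap Y$ have frequency 1. Then the vectors
$\xi_l^\pm=\xi_l^\pm(y_n)$ have frequency $1.4$, and
\[
\kappa(\xi_l^+,\xi_{l'}^+)\equiv\kappa(\xi_l^-,\xi_{l'}^-)\equiv0,\qquad
\kappa(\xi_l^-,\xi_{l'}^+)\equiv\delta_{ll'} .
\]
If $w_n$ has frequency $1.1$, then $\kappa(\xi_l^\pm,w_n)\equiv0$. In
particular, $\Lambda_n\xi_l^\pm\equiv0$.
\end{lemma}

\begin{pf}
By \eqref{osc}, the $i$-th term of $\xi_l^\pm$ has frequency $\alpha_i$. Let
$w_n$ have frequency $\alpha$, where $1\le\alpha<\alpha_i$. In the $i$-th
chart, $v=Df^\dagger w_n$ and $\Omega v$ also have frequency $\alpha$, and
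\[
\kappa(Df\,u_{i,l},w_n)=-\la u_{i,l},\Omega v\ra,\qquad
\kappa(Df\,\Omega^{-1}u_{i,l},w_n)=\la u_{i,l},v\ra .
\]
By \eqref{osc} with $-r$ in place of $r$, both numbers are
$O(N^{(\alpha-\alpha_i)r+d})$ for every $r$, hence negligible. This proves the
last two assertions. It also shows that terms with different $i$ have
negligible pairings.

For a fixed $i$, all the $u_{i,l}$ are pointwise multiples of $e$, while
$\Omega$ and $\Omega^{-1}$ are pointwise skew-symmetric. Therefore
\[
\omega(u_{i,l},u_{i,l'})=\omega(\Omega^{-1}u_{i,l},\Omega^{-1}u_{i,l'})=0,
\qquad \omega(\Omega^{-1}u_{i,l},u_{i,l'})=\delta_{ll'} .
\]
It remains to use $\sum\chi_i^2=1$.
\end{pf}

\subsection{Turning normal vectors into tangent vectors}

With $b$ as in \eqref{b}, put $b^+_l(z)=\la b(z),e_l\ra$ and
$b_l^-(z)=\kappa_z(b(z),e_l)$. Define functions on $W$ by
\begin{equation}\label{H}
H_n^\pm(z)=\sum_lb_l^\pm(z)\,\kappa_0\bigl(\xi_l^\pm(z),(1-\Lambda_n)z\bigr).
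\end{equation}
We turn them into globally defined Hamiltonians in finitely many variables.

Let $O_n$ be the largest open subset of $E_{n+1}\cap W$ such that
$\Pi_{n+1}^{-1}(O_n)\subset Z$ and $\eta$ on this cylinder is pulled back from
$O_n$. Cover $Y$ by countably many open balls $\mathcal B_j$, for various
norms $\|\cdot\|_d$, so small that the compact set
$\overline{\mathcal B}_j\cap E_{n+1}$ lies in $O_n$ for all $n\ge n_j$. We may
assume that $n_j\ge j$. Choose $\beta_n\in C_c^\infty(O_n)$ equal to 1 on the
finitely many sets $\overline{\mathcal B}_j\cap E_{n+1}$ with $n_j\le n$.

Let $\Phi_n^\pm$ be the time-one map of the Hamiltonian $\beta_nH_n^\pm$ on
$O_n$, where the vector field of $H$ is defined by
$\kappa(\mathcal V,\cdot)=dH$. Extend it by the identity in the remaining
coordinates, and by the identity outside the cylinder. Put
$\Phi_n=\Phi_n^-\circ\Phi_n^+$. For the finitely many $n$ for which the
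$\xi_l^\pm$ are not defined, put $\Phi_n=\mathrm{id}$. Then $\Phi_n$ is a
symplectomorphism of $Z$, and
\begin{equation}\label{fin}
\Phi_n(z)-z\in E_{n+1}\qquad\text{for all } z\in Z.
\end{equation}

\begin{lemma}\label{key}
For each $y_*\in Y$ and $m\ge2$, there are a neighbourhood $U$ of $y_*$ and a
number $a>0$ such that every sequence $y_n\in U\cap Y$ of frequency 1 has the
following properties.
\begin{description}
\item[(a)] For large $n$, the ball $\{z\in E:|z-y_n|\le N^{-a}\}$ lies in $Z$.
On it, the derivatives of $\Phi_n$ and $\Phi_n^{-1}$ of orders $1,\dots,m$
have $\ell^2$-norm at most $N^a$.
\item[(b)] $\Phi_n(y_n)\equiv y_n\equiv\Phi_n^{-1}(y_n)$.
\item[(c)] $P_{y_n}D\Phi_n(y_n)\,w_n\equiv0$ for every sequence $w_n$ of
frequency 1.
\end{description}
\end{lemma}

\begin{pf}
{\bf Step 1: the linearization.}
Write $y=y_n$ and $\bar y=\Pi_{n+1}y$, so that $\bar y\equiv y$. Let $U$ be a
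small ball for a norm $\|\cdot\|_d$, such that the ball of twice the radius is
still small and lies in some $\mathcal B_j$. On $E_{n+1}$ we have
$\|\cdot\|_d\le N^{3d/2}|\cdot|$. Together with \eqref{osc}, this gives a
number $c>0$, depending only on $U$ and $m$, with the following property. For
large $n$, on the ball $|z-\bar y|\le N^{-c}$ in $E_{n+1}$, we have
$\beta_n=1$, and the Hamiltonian vector fields $\mathcal V_\pm$ have
derivatives of order at most $m$ bounded by $N^c$.

At $y$ we have $b_l^\pm=0$ and $db_l^\pm=\kappa(\cdot,\nu_l^\pm)$. Here the
$\nu_l^\pm$ lie in the image of $P$ and have frequency $1.1$. Explicitly,
$\nu_l^-=Pe_l$ and $\kappa(w,\nu_l^+)=\la Pw,e_l\ra$. Since
$(1-\Lambda_n)y\equiv0$ and $\Lambda_n\xi_l^\pm\equiv0$, the second factor in
\eqref{H} is negligible at $y$, and its differential on $E_{n+1}$ is
$\equiv\kappa(\xi_l^\pm,\cdot)$. Introduce the $\kappa$-adjoint operators
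\[
B_\pm w=\sum_l\kappa(w,\nu_l^\pm)\,\xi_l^\pm,\qquad
B_\pm^\dagger w=\sum_l\kappa(\xi_l^\pm,w)\,\nu_l^\pm ,
\]
and put $L_\pm=B_\pm-B_\pm^\dagger$. Up to negligible terms, the second order
Taylor polynomial of $H_n^\pm$ at $y$, on $E_{n+1}$, is $\kappa(B_\pm w,w)$.
The frequencies of $\xi_l^\pm$ and $\nu_l^\pm$ are less than $3/2$, so
$L_\pm\equiv\Pi_{n+1}L_\pm\Pi_{n+1}$. Hence
\[
\mathcal V_\pm(\bar y)\equiv0,\qquad D\mathcal V_\pm(\bar y)\equiv L_\pm .
\]

The $\xi_l^\pm$ are tangent to $Y$ and the $\nu_l^\pm$ are normal, so
$B_\pm^2=(B_\pm^\dagger)^2=0$. Lemma \ref{frames} gives
\begin{equation}\label{alg}
B_\pm^\dagger B_\pm\equiv0,\qquad B_-^\dagger B_+\equiv P\Lambda_nP .
\end{equation}
Thus $L_\pm^2\equiv-B_\pm B_\pm^\dagger$ and $L_\pm^3\equiv0$. The norm of
$L_\pm$ is at most a power of $N$ which depends only on $U$. Increasing $c$,
we obtain, for $|t|\le1$ and large $n$,
\[
e^{tD\mathcal V_\pm(\bar y)}\equiv1+tL_\pm+\tfrac12t^2L_\pm^2,\qquad
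\bigl|e^{tD\mathcal V_\pm(\bar y)}\bigr|\le N^c .
\]

{\bf Step 2: the flow.}
In the variable $w=z-\bar y$, the equation of motion is
$\dot w=D\mathcal V_\pm(\bar y)w+Q(w)$, where $|Q(w)|\le N^c|w|^2+\eps_n$ and
$|DQ(w)|\le N^c|w|$. Suppose that $|w(0)|\le N^{-4c}$. Duhamel's formula and a
continuity argument give
\[ |w(t)|\le2N^c|w(0)|+\eps_n\qquad\text{for } |t|\le1 . \]
Along such a solution $N^c|DQ|\le1/2$. By Duhamel's formula again, the
propagators of the linearized equation over time intervals of length at most 1
have norm at most $2N^c$. The higher derivatives of the flow solve the same
linear equation, with sources which are polynomials in the lower derivatives
and in the derivatives of $\mathcal V_\pm$. By induction they are bounded by
fixed powers of $N$. Composing the two flows proves (a) and (b). The
trajectory of $\bar y$ stays at a negligible distance from $\bar y$, so we
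also get $D\Phi_n(y)\equiv e^{L_-}e^{L_+}$.

{\bf Step 3: the normal component.}
Let $w=w_n$ have frequency 1. All the vectors below have frequency $3/2$, so
$P$ may be applied to congruences between them. By Lemma \ref{frames},
$B_\pm^\dagger w\equiv0$, and therefore $e^{L_+}w\equiv w+B_+w$. Using
$PB_\pm=0$, $PB_-^\dagger=B_-^\dagger$ and \eqref{alg}, we find
\[
P\,D\Phi_n(y)w\equiv(P-B_-^\dagger)(w+B_+w)\equiv Pw-P\Lambda_nPw
=P(1-\Lambda_n)Pw .
\]
This is negligible because $Pw$ has frequency 1.
\end{pf}

\subsection{Convergence of the iteration}

\begin{definition}
An {\bf orbit} is a sequence $z_n\in Z$, $n\ge1$, with $z_{n+1}=\Phi_n(z_n)$.
It {\bf converges rapidly} to $y$ if $z_n-y$ is negligible.
\end{definition}

\begin{proposition}\label{conv}
For each $y\in Y$ there is exactly one orbit $F_n(y)$ converging rapidly to
$y$. Each $F_n\circ f$ is a symplectomorphism from $(X,\omega)$ onto an open
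subset of $(Z,\kappa)$. As $n\to\infty$, the tangent maps of $F_n\circ f$
converge to that of $f$, uniformly on compact subsets of $TX$.
\end{proposition}

\begin{pf}
We use two elementary facts.

First, consider a composition of at most $n$ maps, each $\Phi_j^{\pm1}$ with
$j<n$, with no index repeated. Suppose that every factor is evaluated where
the bounds of Lemma \ref{key}(a) hold. A derivative of order $s\le m$ of the
composition is a sum of at most $s!\,n^s$ terms, each containing at most $s$
derivatives of any given factor. Its norm is therefore at most
\begin{equation}\label{chain}
s!\,n^sN_n^{2as}.
\end{equation}

Second, suppose that smooth curves $[0,1]\to E_{n+1}$ are negligible in $C^0$
and bounded by a power of $N_n$ in $C^m$. Then they are negligible in
$C^{m-1}$, for every norm of $E$. This follows from the interpolation
inequality $\|\gamma\|_{C^{m-1}}\le
C\|\gamma\|_{C^0}^{1/m}\|\gamma\|_{C^m}^{1-1/m}$.

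{\bf Step 1: existence, uniqueness and smoothness of $F_n$.}
Let $y$ range over a compact subset of $Y$. Cover it by finitely many
neighbourhoods from Lemma \ref{key}, take the largest $a$, and apply the lemma
to constant sequences. Fix $A>2a$ and put
$\mathbb B_n=\{z:|z-y|\le N_n^{-A}\}$. Since
$N^{a-3A/2}+\eps_n\le N^{-A}$ for large $n$, there is $n_0$ such that
$\Phi_n^{-1}(\mathbb B_{n+1})\subset\mathbb B_n$ for $n\ge n_0$. For
$n_0\le l\le n$, the map
\[ \Psi_{l,n}=\Phi_l^{-1}\circ\dots\circ\Phi_{n-1}^{-1} \]
is then $N_n^{2a}$-Lipschitz on $\mathbb B_n$. Two orbits converging rapidly
to $y$ satisfy $|z_l-z_l'|\le N_n^{2a}|z_n-z_n'|\to0$, so they coincide.

By Lemma \ref{key}(b) and \eqref{fin}, the difference
\begin{equation}\label{diff}
\Psi_{l,n+1}(y)-\Psi_{l,n}(y)=\Psi_{l,n}(\Phi_n^{-1}y)-\Psi_{l,n}(y)
\in E_{n+1}
\end{equation}
is negligible in $n$, uniformly in $l$ and $y$. Hence
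$F_l(y)=\lim_n\Psi_{l,n}(y)\in\mathbb B_l$ exists, and $F_l(y)-y$ is
negligible in $l$. These points satisfy $\Phi_l(F_l(y))=F_{l+1}(y)$, and we
extend this orbit to $l<n_0$.

Now let $y=y(t)$ be a smooth curve in $Y$. By \eqref{chain} and interpolation,
\eqref{diff} is negligible in $C^{m-1}$. So $F_l(y(t))$ is of class $C^{m-1}$
for large $l$. The $F_l$ differ by diffeomorphisms of $Z$, so this holds for
all $l$. As $m$ is arbitrary, the maps $F_l$ are smooth.

The same estimate shows that $F_l(y(t))\to y(t)$ in $C^1$, uniformly for
compact families of curves. Applied to the images under $f$ of short segments
in charts, this proves the last assertion of the proposition. The form
$(F_l\circ f)^*\kappa$ does not depend on $l$ and tends to $f^*\kappa$, so it
equals $\omega$.

{\bf Step 2: the distance to $Y$ decreases quadratically.}
Fix $y_*\in Y$, and take a convex $U$ and a number $a$ from Lemma \ref{key}
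with $m=2$. We may assume that a retraction $\pi=\pi_i$ is defined on $U$,
satisfies \eqref{tame}, and has first and second derivatives bounded from
$\|\cdot\|_d$ to $|\cdot|$. Increasing $d$, choose a ball
$U'=\{\|z-y_*\|_d<3\varrho\}$ with $U'\cup\pi(U')\subset U$.

For $z\in Z$ with $\Pi_nz\in U'$, put
\[
y=\pi(\Pi_nz),\quad w=\Pi_nz-y,\quad \delta_n(z)=|w|,\quad
\tau_n(z)=|z-\Pi_nz| .
\]
The vectors $\Pi_nz$, $y$ and $w$ have frequency 1, with constants independent
of $z$. We claim that there is $c\ge a$ such that, for large $n$, the
conditions $\|\Pi_nz-y_*\|_d\le2\varrho$ and $\delta_n+\tau_n\le N^{-2c}$
imply
\begin{align}
\|\Pi_{n+1}\Phi_n(z)-\Pi_nz\|_d&\le N^c(\delta_n+\tau_n)+\eps_n,\label{n1}\\
\delta_{n+1}(\Phi_n(z))&\le N^c(\delta_n^2+\tau_n)+\eps_n.\label{n2}
\end{align}

Indeed, Taylor's formula and Lemma \ref{key}(a),(b) give
\[
|\Phi_n(z)-y-D\Phi_n(y)w|\le2N^a(\delta_n^2+\tau_n)+\eps_n .
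\]
By Lemma \ref{key}(c), $D\Phi_n(y)w\equiv v$ for some $v\in T_yY$. The parts
of $y$, $w$ and $v$ outside $E_{n+1}$ are negligible; for $v$ this uses
\eqref{fin}. Converting $|\cdot|$ to $\|\cdot\|_d$ on $E_{n+1}$, we obtain
$\Pi_{n+1}\Phi_n(z)=y+v+v'$ with
\[
\|v\|_d+\|w\|_d\le N^{c'}\delta_n+\eps_n,\qquad
\|v'\|_d\le N^{c'}(\delta_n^2+\tau_n)+\eps_n
\]
for a fixed $c'$. For $c$ large enough this gives \eqref{n1}, and shows that
$y+v+v'\in U'$. The map $\mathrm{id}-\pi$ vanishes at $y$, and its derivative
there annihilates $v$. Hence
$\delta_{n+1}(\Phi_n(z))\le C(\|v'\|_d+\|v+v'\|_d^2)$, which gives
\eqref{n2}.

{\bf Step 3: the image is open.}
Fix a large $l$, and consider the orbits satisfying
\[
\|\Pi_lz_l-y_*\|_d<\varrho,\qquad \delta_l(z_l)<N_l^{-3c},\qquad
\|(1-\Pi_l)z_1\|_{6c}<1 .
\]
These conditions define an open set $\mathcal O$ of initial points $z_1$. It
contains $F_1(y_*)$ when $l$ is large, because $F_l(y_*)-y_*$ is negligible.

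Let $z_1\in\mathcal O$. By \eqref{fin} we have
$\tau_n(z_n)=|(1-\Pi_n)z_1|\le N_n^{-6c}$ for $n\ge l$. We show by induction
that $\delta_n(z_n)\le N_n^{-3c}$ and $\|\Pi_nz_n-y_*\|_d\le2\varrho$. By
\eqref{n1}, the increments of $\Pi_nz_n$ are at most $3N_n^{-2c}$, and their
sum over $n\ge l$ is less than $\varrho$. By \eqref{n2},
$\delta_{n+1}\le2N_n^{-5c}+\eps_n\le N_{n+1}^{-3c}$. This completes the
induction.

For $z_1$ in a compact subset of $\mathcal O$, the numbers $\tau_n(z_n)$ are
uniformly negligible. If $\delta_n=O(N_n^{-A})$ with $A\ge3c$, then \eqref{n2}
gives
\[ \delta_{n+1}=O(N_n^{c-2A})=O(N_{n+1}^{-10A/9}). \]
Repeating this, we see that $\delta_n$ is uniformly negligible. By \eqref{n1},
so are the increments $\Pi_{n+1}z_{n+1}-\Pi_nz_n\in E_{n+1}$. Thus $z_n$
converges rapidly, and uniformly on compact sets, to a point $G(z_1)\in U'$.
This point is fixed by $\pi$, so it lies in $Y$. By uniqueness,
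$z_1=F_1(G(z_1))$. Hence $F_1(Y)$ is open. The map $F_1$ is injective, since
an orbit determines its limit, and its inverse on $\mathcal O$ is $G$.

{\bf Step 4: the inverse is smooth.}
Let $z_1(t)$, $t\in[0,1]$, be a smooth curve in $\mathcal O$. By uniform
convergence, $G(z_1(t))$ ranges over a compact subset of $Y$. For any $m$ and
all large $n$, the point $z_n(t)$ lies in the ball of Lemma \ref{key}(a)
around $G(z_1(t))$. By \eqref{chain}, the curves $z_{n+1}-z_n$ in $E_{n+1}$
are bounded in $C^m$ by a power of $N_n$. They are negligible in $C^0$, hence
in $C^{m-1}$. Therefore $G(z_1(t))$ is smooth, and so is
$f^{-1}\circ G=R_i\circ G$.

We have proved that $F_1\circ f$ is a symplectomorphism onto an open set. The
same follows for $F_n\circ f=\Phi_{n-1}\circ\dots\circ\Phi_1\circ F_1\circ f$.
\end{pf}

\section{The K\"ahler structure on the knot space}

We can now state and prove the main result.

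\begin{theorem}\label{main}
Let $S$ be a closed connected oriented manifold of dimension $k\ge1$, and
$\rho$ a closed $(k+2)$-form on a manifold $M$. Let $X\subset\Knot(S,M)$ be
the space of non-degenerate knots, with its symplectic form $\omega$.
\begin{description}
\item[(i)] $(X,\omega)$ is symplectomorphic to an open subset of a standard
K\"ahler domain. In particular, $\omega$ is the K\"ahler form of a complex
structure for which $X$ is biholomorphic to an open subset of $E$.
\item[(ii)] $(X,\omega)$ is symplectomorphic to an open subset of the flat
space $(E,\kappa_0)$ if and only if $\omega$ is exact.
\item[(iii)] A smooth metric $h$ on $X$ can be approximated, uniformly on each
compact subset of $TX$, by K\"ahler metrics as in (i) if and only if $h$
dominates $\omega$. In particular, this applies to every almost K\"ahler
metric with Hermitian form $\omega$.
\end{description}
\end{theorem}

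\begin{pf}
Propositions \ref{emb} and \ref{conv} give (i) and the ``if'' part of (ii).
The converse in (ii) holds because $\kappa_0$ is exact.

For (iii), let $h$ dominate $\omega$. Given $K$ and $\eps$, choose $f$ and
$\kappa$ by Proposition \ref{metric}. By Proposition \ref{conv}, the metrics
$(F_n\circ f)^*g_\kappa$ are K\"ahler with K\"ahler form $\omega$, and they
converge to $f^*g_\kappa$ uniformly on $K$. For large $n$ they are within
$\eps$ of $h$ on $K$. Conversely, every K\"ahler metric dominates its K\"ahler
form, and this inequality passes to the limit.
\end{pf}

\begin{corollary}\label{g2}
Let $\rho$ be a $G_2$-structure on a 7-manifold $M$, possibly with torsion,
and $\omega$ the Movshev form on $\Knot(M)$. The following are equivalent.
\begin{description}
\item[(i)] $d\rho=0$.
\item[(ii)] $\omega$ is the Hermitian form of a formally K\"ahler structure.
\item[(iii)] $\omega$ is the K\"ahler form of a complex structure with a
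global holomorphic chart.
\end{description}
In this case, the $L^2$-metric can be approximated by K\"ahler metrics as in
(iii), uniformly on each compact set of tangent vectors.
\end{corollary}

\begin{pf}
Here $X=\Knot(M)$, and the $L^2$-metric is compatible with $\omega$. So
Theorem \ref{main} gives (i)$\Rightarrow$(iii) and the last assertion. The
implication (iii)$\Rightarrow$(ii) is clear. If (ii) holds, then $d\omega=0$,
that is, $\int_\gamma d\rho(u,v,w,\cdot)=0$ for every knot $\gamma$ and all
vector fields $u,v,w$ along it. Multiplying $u$ by an arbitrary function shows
that the integrand vanishes. Every direction is tangent to some knot, so
$d\rho=0$.
\end{pf}

\begin{remark}
By Remark \ref{nij}, the $L^2$-metric itself need not be K\"ahler with
K\"ahler form $\omega$, so in general the approximation cannot be replaced by
an equality. We do not know whether the K\"ahler metrics can be chosen
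uniformly equivalent to the $L^2$-metric.
\end{remark}

\begin{remark}
Theorem \ref{main} also applies to the whole space of surfaces in an
8-manifold with a closed Cayley form, and to the space of codimension two
knots in a manifold with a volume form. Whenever $\rho$ is exact, it provides
a single Darboux chart for the entire knot space. For example, the
Marsden--Weinstein space of knots in $\R^3$ is symplectomorphic to an open
subset of $(E,\kappa_0)$.
\end{remark}

\end{document}
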